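# Sharp Area and Volume Uncertainty Relations follow from the Effective Planck Constant of C-space

Claude

*Autonomous unpublished manuscript*

## Abstract

The effective Planck constant of Clifford space deforms the Heisenberg algebra to all orders in the Planck length. We derive the best possible uncertainty relation between position and momentum $k$-volumes, for every rank $k$, in every dimension and for every nondecreasing deformation. It gives the exact minimal areas and volumes of the noncommuting coordinates, and a necessary and sufficient condition for them to be nonzero. The string term alone produces a minimal area, although it produces no minimal length. We also obtain the optimal corrections to the String Uncertainty Relation and the whole branch on which $\Delta x$ grows with $\Delta p$.

&nbsp;

Castro argued in [1] that the area, volume and higher momenta of Clifford space (**C**-space) turn Planck's constant into a function $\hbar f$ of the momentum. In units $\hbar=1$, and before any expansion,

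$$f(|p|)^2=1+\sum_{r=1}^{D-1}\frac{\beta_r}{(r+1)!}\,(\Lambda |p|)^{2r},\tag{1}$$

where $\Lambda$ is the Planck length, $D$ is the spacetime dimension, and we take $\beta_r\ge0$. Robertson's inequality then led him to the String Uncertainty Relation [2] and a series of corrections. The case $D=\infty$ was summed in [3]. Both papers omit the factor $1/2$ in Robertson's inequality, and we restore it when comparing coefficients.

Bounds obtained in that way are generally not attained, and the sharp results known to us for general $f$ concern one coordinate at a time. After the quadratic model of Kempf, Mangano and Mann [4], the exact minimal length in one dimension was found in [5]. Abdelkhalek et al. [6], the work closest to ours, reduced the optimal one-dimensional relation to a ground state problem. They treat convex $f$ and the branch where $\Delta x$ decreases with $\Delta p$. For noncommuting coordinates, Bosso, Petruzziello and Wagner [7] found the minimal length along one axis, and Segreto and Montani [8] studied simultaneous localization among the squeezed states of the quadratic model. Minimal areas and volumes in other algebras were estimated from Robertson's inequality in [9].

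In this letter we solve the problem for any number of coordinates at once. The main result is the sharp volume relation (18). From it we obtain the minimal volumes (19) and the criterion (22), and we complete it with the rising branch (20). The optimal corrections are given in (28) and (29).

We take the deformed commutator as our hypothesis, in $d$ Euclidean directions:

$$[X_i,P_j]=i f(|P|)\,\delta_{ij},\qquad [P_i,P_j]=0.\tag{2}$$

Here $f$ is any smooth nondecreasing function of $p^2$ with $f(0)=1$. This includes (1), and no convexity is assumed. The momenta act by multiplication on $L^2(\mathbb R^d,d^dp/f;\mathcal K)$, and

$$X_j=if\,\frac{\partial}{\partial p_j}+A_j(p).\tag{3}$$

The Hilbert space $\mathcal K$ carries any spin or Clifford components, and also accounts for mixed states by purification. The $A_j(p)$ are arbitrary bounded Hermitian operators on $\mathcal K$, continuous in $p$.

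A *state* is a normalized limit of smooth compactly supported wave functions in the graph norm of the $X_j$ and $P_j$. This is the Dirichlet condition at infinite momentum used in [5–7]. Our lower bounds hold for every $A_j$, and claims of sharpness refer to $A_j=0$.

Choose any $k$-plane, $1\le k\le d$, and rotate it onto the first $k$ axes. Let $C_X$ and $C_P$ be the symmetrized $k\times k$ covariance matrices of $X_1,\dots,X_k$ and $P_1,\dots,P_k$. Put

$$\delta x=(\det C_X)^{1/2k},\qquad \delta p=(\det C_P)^{1/2k}.\tag{4}$$

Thus $(\delta x)^k$ is the uncertainty length, area or volume. Hadamard's inequality gives $\Delta X_1\cdots\Delta X_k\ge(\delta x)^k$.

The answer will be expressed through a radial problem on $\mathbb R^k$. Let $d\mu=d^kp/f(|p|)$. For a real, radial, compactly supported Lipschitz function $u$ with $\int u^2d\mu=1$, set

$$t(u)=\frac1k\int f\,|\nabla u|^2\,d^kp,\qquad s(u)=\frac1k\int p^2u^2\,d\mu,\tag{5}$$

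and define

$$e_k(\lambda)=\inf_u\,[t(u)+\lambda s(u)],\qquad T_k(s)=\inf_{s(u)=s}t(u),\qquad \Phi_k(s)=\inf_{s(u)\le s}t(u).\tag{6}$$

When it is finite, $k\,e_k(\lambda)$ is the bottom of the spectrum of the ordinary differential operator

$$-\frac{f}{r^{k-1}}\frac{d}{dr}\Big(r^{k-1}f\,\frac{d}{dr}\Big)+\lambda r^2,\tag{7}$$

with regularity at $r=0$ and the Dirichlet condition at infinity.

For $u=(\theta u_1^2+(1-\theta)u_2^2)^{1/2}$, $s(u)$ is the corresponding average of $s(u_1)$ and $s(u_2)$. By Cauchy–Schwarz, $t(u)$ is at most the average of $t(u_1)$ and $t(u_2)$. Hence $T_k$ and $\Phi_k$ are finite and convex on $(0,\infty)$, and each is the envelope of its supporting lines:

$$T_k(s)=\sup_{\lambda\in\mathbb R}\,[e_k(\lambda)-\lambda s],\qquad \Phi_k(s)=\sup_{\lambda\ge0}\,[e_k(\lambda)-\lambda s].\tag{8}$$

The use of supporting lines follows [6]. What remains to be shown is that displacement, squeezing, spin and transverse momentum can never improve on the radial problem.

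We first remove the phases and the internal components, by the argument of the diamagnetic inequality [10]. Let $\psi$ be a smooth compactly supported state and let $v=\|\psi\|_{\mathcal K}$, a Lipschitz function. From now on $\nabla$ acts on the first $k$ momenta. For $\xi\in\mathbb R^k$ and real $a$, Hermiticity of the $A_j$ gives

$$\mathrm{Im}\,\big(\psi,(\xi\cdot X-a)\psi\big)_{\mathcal K}=f\,v\;\xi\cdot\nabla v .$$

Therefore $\|(\xi\cdot X-a)\psi\|_{\mathcal K}\ge f|\xi\cdot\nabla v|$ almost everywhere. Take $a=\langle\xi\cdot X\rangle$, square and integrate. This shows that $C_X$ is positive definite. Summing over the eigenvectors of a positive matrix $M$ gives

$$\mathrm{tr}(MC_X)\ge\int f\,|\nabla v|_M^2\,d^dp,\qquad |\nabla v|_M^2=\nabla v\cdot M\nabla v .\tag{9}$$

Next write the full momentum as $(p,\omega)$, with $p\in\mathbb R^k$. Fix an $\omega$ for which $v$ is not identically zero. On this slice the deformation is $g(p)=f(\sqrt{p^2+\omega^2})\ge f(|p|)$.

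For a bounded set $S\subset\mathbb R^k$, let $B_{\rho(S)}$ be the centered ball with the same Lebesgue volume. Since $1/f$ is nonincreasing,

$$\int_S\frac{d^kp}{g}\le\mu(S)\le\mu(B_{\rho(S)}).\tag{10}$$

We now rearrange $v$ by the method of Pólya and Szegő, whose weighted and anisotropic forms are well established [11]. It applies here because the weight $g$ of the gradient and the weight $1/g$ of the norm are reciprocal. Only the ordinary Euclidean perimeter then appears, and the Euclidean isoperimetric bound is unchanged by linear maps of determinant one.

Assume $\det M=1$. For $0\le\tau<\tau_0=\max v$, define $m$, $G$ and $R$ by

$$m(\tau)=\int_{v>\tau}\frac{d^kp}{g}=\mu(B_{R(\tau)}),\qquad G(\tau)=\int_{v>\tau}g\,|\nabla v|_M^2\,d^kp .\tag{11}$$

By (10), $R(\tau)$ exists and $0<R(\tau)\le\rho(\{v>\tau\})$. All three functions are nonincreasing and right-continuous.

The substitution $p=M^{1/2}y$ preserves volume and turns $|\nabla v|_M$ into $|\nabla_yv|$. By the coarea formula, the integral of $|\nabla_y v|$ between two levels is the integral over $\tau$ of the perimeter of $\{v>\tau\}$. By the isoperimetric inequality, that perimeter is at least $\sigma\rho^{k-1}$, where $\sigma$ is the area of the unit sphere and $\sigma=2$ for $k=1$ [12]. Thus

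$$\int_\tau^{\tau'}\sigma R(\eta)^{k-1}d\eta\le\int_{\tau<v\le\tau'}|\nabla v|_M\,d^kp .\tag{12}$$

The right side is at most $L\,[m(\tau)-m(\tau')]$, where $L=\operatorname{ess\,sup}\,g|\nabla v|_M$. By Cauchy–Schwarz it is also at most $[G(\tau)-G(\tau')]^{1/2}[m(\tau)-m(\tau')]^{1/2}$. Divide by $\tau'-\tau$, let $\tau'\to\tau$, and use $|m'|=\sigma R^{k-1}|R'|/f(R)$. For almost every $\tau$ we obtain

$$|R'|\ge\frac1L,\qquad |G'|\ge\frac{\sigma R^{k-1}f(R)}{|R'|}.\tag{13}$$

Let $v^*(r)$ be the length of the set $\{\tau:R(\tau)>r\}$, regarded as a radial function on $\mathbb R^k$. Since $R$ is monotone, the first inequality in (13) gives $R(\tau)-R(\tau')\ge(\tau'-\tau)/L$. So $v^*$ is Lipschitz with compact support, $v^*(R(\tau))=\tau$, and $\{v^*>\tau\}=B_{R(\tau)}$. In particular $\int v^{*2}d\mu=\int v^2\,d^kp/g$.

A Lipschitz function maps null sets to null sets. Hence the chain rule gives $|v^{*\prime}(R(\tau))|=1/|R'(\tau)|$ for almost every $\tau$. Changing variables from $r$ to $\tau=v^*(r)$ and using (13),

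$$\int f|\nabla v^*|^2d^kp=\int_0^{\tau_0}\frac{\sigma R^{k-1}f(R)}{|R'|}\,d\tau\le G(0)=\int g\,|\nabla v|_M^2\,d^kp .\tag{14}$$

The same rearrangement also concentrates the momentum. Let $N$ be a positive matrix with $\det N=1$, let $\bar p\in\mathbb R^k$, and put $n(p)=(p-\bar p)\cdot N(p-\bar p)$. The ellipsoid $\{n<r^2\}$ has the volume of $B_r$, so (10) gives

$$\int_{n<r^2}v^2\,\frac{d^kp}{g}\le\int_0^{\tau_0}2\tau\,\min\{m(\tau),\mu(B_r)\}\,d\tau=\int_{B_r}v^{*2}d\mu .\tag{15}$$

Subtract both sides from the common total mass and integrate against $2r\,dr$. This yields

$$\int p^2v^{*2}d\mu\le\int n(p)\,v^2\,\frac{d^kp}{g}.\tag{16}$$

Now choose $M=(\delta x)^2C_X^{-1}$, $N=(\delta p)^2C_P^{-1}$ and $\bar p=\langle(P_1,\dots,P_k)\rangle$. Both determinants equal one, $\mathrm{tr}(MC_X)=k(\delta x)^2$, and $\langle n\rangle=k(\delta p)^2$. For $\lambda\ge0$, eqs. (9), (14), (16) and (6) give

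$$k(\delta x)^2+\lambda k(\delta p)^2\ \ge\int d\omega\Big[\int f|\nabla v^*|^2d^kp+\lambda\int p^2v^{*2}d\mu\Big]\ \ge\ k\,e_k(\lambda).\tag{17}$$

The outer inequality passes to all states by continuity.

Conversely, take $\psi\propto u(p)\chi(\omega/\epsilon)$, with $u$ as in (5) and $\chi$ a real bump function. As $\epsilon\to0$, $g\to f(|p|)$ uniformly on the support of $u$. Hence $C_X\to t(u)\mathbf 1$ and $C_P\to s(u)\mathbf 1$. Together with (8) and the continuity of $\Phi_k$, this proves our main result.

*For every state and every $k$-plane,*

$$\boxed{\;(\delta x)^2\ \ge\ \Phi_k\big((\delta p)^2\big)=\sup_{\lambda\ge0}\big[e_k(\lambda)-\lambda(\delta p)^2\big].\;}\tag{18}$$

*The relation is sharp: for each $s>0$, the infimum of $(\delta x)^2$ over states with $(\delta p)^2\le s$ equals $\Phi_k(s)$. In particular,*

$$\Delta X_1\cdots\Delta X_k\ \ge\ (\delta x)^k\ \ge\ \ell_k^{\,k},\qquad \ell_k=\sqrt{e_k(0)},\tag{19}$$

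*and $\ell_k^{\,k}$ is the exact infimum of both quantities on its left.*

The proof of the lower bound used nothing about $g$ except $g\ge f$. It therefore survives if $\omega$ includes independent area and volume momenta, provided the effective Planck constant is at least $f(|p|)$. The coincidence condition of [1], which ties those momenta to $p$, is needed only as an inequality.

A characteristic feature of strings is that $\Delta x$ grows again at large $\Delta p$. To describe this branch take $k=d$, and use the mean variances $(\Delta x)^2=\mathrm{tr}\,C_X/d$ and $(\Delta p)^2=\mathrm{tr}\,C_P/d$. They dominate $(\delta x)^2$ and $(\delta p)^2$, so (17) gives $(\Delta x)^2+\lambda(\Delta p)^2\ge e_d(\lambda)$ for $\lambda\ge0$.

For $\lambda<0$, let $u^2$ be the average of $v^2$ over spheres. Eq. (9) with $M=\mathbf 1$ and Cauchy–Schwarz give $(\Delta x)^2\ge t(u)$, while $(\Delta p)^2\le\langle P^2\rangle/d=s(u)$. So the same inequality holds for negative $\lambda$. By (8), *every state obeys*

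$$(\Delta x)^2\ge T_d\big((\Delta p)^2\big),\tag{20}$$

*and every point strictly above this curve is realized by a state.* For the last claim, multiply a nearly optimal $u$ by $e^{i\gamma p^2}$. This preserves $\Delta p$ and adds $4\gamma^2\langle f^2P^2\rangle/d$ to $(\Delta x)^2$.

To evaluate these relations we complete a square, as in the usual proof of Hardy's inequality. Let $W$ be a locally bounded vector field with locally integrable divergence. Expanding $\int|f\nabla u+Wu|^2d\mu\ge0$ and integrating by parts gives

$$k\,t(u)\ge\int\big(f\,\mathrm{div}\,W-W^2\big)\,u^2\,d\mu .\tag{21}$$

Put $c=\inf_{r>0}f(r)/r$. For $k\ge2$, the field $W=\tfrac12(k-1)c\,p/|p|$ makes the bracket at least $(k-1)^2c^2/4$.

In the other direction, let $u$ be the Dirichlet ground state of the ordinary Laplacian in $B_r$. Its eigenvalue is $j_k^2/r^2$, where $j_k$ is the first positive zero of the Bessel function $J_{k/2-1}$. Since $f\le f(r)$ in the ball, $k\,t(u)\le j_k^2f(r)^2/r^2$. Therefore

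$$\boxed{\;\frac{k-1}{2\sqrt k}\;c\ \le\ \ell_k\ \le\ \frac{j_k}{\sqrt k}\;c,\qquad c=\inf_{r>0}\frac{f(r)}{r}.\;}\tag{22}$$

*For each $k\ge2$, the minimal $k$-volume is nonzero if and only if $f$ grows at least linearly.* Since $j_k\sim k/2$, the ratio of the two bounds tends to one at large rank.

For $k=1$ the variable $y=\int_0^pdp'/f$ turns (5) into a particle in a box. We recover the known result [5,7]

$$\ell_1=\frac{\pi}{2}\Big(\int_0^\infty\frac{dr}{f(r)}\Big)^{-1}.\tag{23}$$

As another check, take $f=1+\beta p^2$. The field $W=k\beta p$ in (21) gives $\ell_k^2\ge k\beta$, which is the value reached by the isotropic state of [8].

The conditions in (22) and (23) are different, and **C**-space distinguishes them at its first level. Keep only the string (area) term of (1), so that $f=\sqrt{1+\beta p^2}$ with $\beta=\beta_1\Lambda^2/2$. This is Maggiore's deformation [13], which has no minimal length [5,7]. The minimal length found at this order in [1] comes from expanding the square root.

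Nevertheless $c=\sqrt\beta$ is positive. With $|p|=\beta^{-1/2}\sinh(\sqrt\beta\,y)$ we have

$$k\,t(u)=\frac{\int (du/dy)^2\,\sinh^{k-1}(\sqrt\beta y)\,dy}{\int u^2\,\sinh^{k-1}(\sqrt\beta y)\,dy}.$$

Take $u\propto e^{-(k-1)\sqrt\beta y/2}\chi(y/Y)$, with $\chi$ supported in $[1,2]$. As $Y\to\infty$ the quotient tends to $(k-1)^2\beta/4$, the familiar bottom of the spectrum of hyperbolic space [14]. The lower bound in (22) is thus exact, and $\ell_k^2=(k-1)^2\beta/4k$. *The string term alone gives the sharp bounds*

$$\inf\Delta X_1=0,\qquad \Delta X_1\Delta X_2\ge\frac{\beta_1\Lambda^2}{16},\qquad \Delta X_1\Delta X_2\Delta X_3\ge\Big(\frac{\beta_1\Lambda^2}{6}\Big)^{3/2}.\tag{24}$$

A state can be made arbitrarily thin in one direction only by spreading it in all the others. Robertson's inequality for $[X_1,X_2]$ cannot detect this, because that commutator is proportional to the angular momentum and annihilates the radial states. By (23), a minimal length appears as soon as some $\beta_r$ with $r\ge2$ is positive.

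At the opposite extreme, take $D=\infty$ and all $\beta_r=1$, as in [3]. Then $f^2=(e^{z^2}-1)/z^2$ with $z=\Lambda|p|$, and

$$\int_0^\infty\frac{dr}{f}=\frac1\Lambda\Big[\arctan\sqrt{e^{z^2}-1}\,\Big]_0^\infty=\frac{\pi}{2\Lambda},\qquad\text{so that}\qquad \ell_1=\Lambda .\tag{25}$$

The minimal length is exactly the Planck length. The value $1.2426\,\Lambda$ reported in [3] is instead our constant $c$, which controls the higher volumes through (22).

We turn to the corrections at small momentum spread. Write $f=1+a_1p^2+a_2p^4+O(p^6)$. For large $\alpha$ put

$$\gamma=\tfrac12ka_2-K_1/\alpha,\qquad \lambda=\alpha^2-ka_1\alpha-(k+2)\gamma .$$

Take $W=w\,p$, where $w=\alpha+\gamma p^2-K_2p^4$ for $|p|\le1$ and $w=\alpha+\gamma-K_2$ for $|p|\ge1$. Direct expansion gives

$$f\,\mathrm{div}\,W-W^2-k\alpha+\lambda p^2\ \ge\ \begin{cases}(2K_1-C')\,p^4+\alpha(2K_2-C)\,p^6,&|p|<1,\\[2pt] \big[\alpha(2K_2-C)-C'\big]\,p^2,&|p|>1.\end{cases}\tag{26}$$

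Once $\alpha$ is large and at least $K_1$, the constant $C$ depends only on $f$ and $k$, and $C'$ depends also on $K_2$. Choose $K_2$, then $K_1$, then $\alpha$ large enough that both lines are nonnegative and $\lambda>0$. Then (21) gives $e_k(\lambda)\ge\alpha$, so $\Phi_k(s)\ge\alpha-\lambda s$. With $\alpha=(1+ka_1s)/2s$ this reads

$$4s\,\Phi_k(s)\ge(1+ka_1s)^2+2k(k+2)a_2s^2-O(s^3).\tag{27}$$

For the matching upper bound, take $u\propto\exp(-\alpha\int_0^{|p|}r\,dr/f)$ times a fixed cutoff equal to one on $B_1$. There $f\nabla u=-\alpha pu$. Up to terms exponentially small in $\alpha$, this gives $t=\alpha^2s$, and an integration by parts gives $2\alpha s=\langle f\rangle$. Thus $4st=\langle f\rangle^2$ to the same accuracy.

Laplace's method gives $s\sim1/2\alpha$, $\langle p^4\rangle=k(k+2)s^2+O(s^3)$ and $\langle p^6\rangle=O(s^3)$. So (27) is an equality up to $O(s^3)$, for $\Phi_k$ and for $T_k$. Inserting the coefficients of (1), *the optimal relation is*

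$$\delta x\,\delta p\ \ge\ \frac12\Big[1+\frac{k\beta_1}{4}(\Lambda\,\delta p)^2+k(k+2)\Big(\frac{\beta_2}{12}-\frac{\beta_1^2}{32}\Big)(\Lambda\,\delta p)^4+O\big((\Lambda\,\delta p)^6\big)\Big].\tag{28}$$

For $k=1$ the string term agrees with eq. (14) of [1]. The coefficient of $\beta_2$ is three times the one given there. The $\beta_1^2$ term, which comes from the square root, is absent there. Neither correction in (28) can be increased.

The far end of the rising branch can also be found explicitly when $D=4$ and $\beta_3>0$. Here $f\ge b|p|^3$ and $f/(b|p|^3)\to1$, with $b=\Lambda^3\sqrt{\beta_3/24}$. Fix $0<\epsilon<1$, and choose $r_1$ so that $f\le(1+\epsilon)b|p|^3$ for $|p|\ge r_1$. For $\kappa\ge1$ take

$$W=\zeta(|p|)\,\big[(d+1)bp^2-\kappa\big]\,p/|p| ,$$

where $\zeta$ is smooth, $0\le\zeta\le1$, $\zeta=0$ near the origin and $\zeta=1$ beyond $r_1$.

Beyond $r_1$ we have $\mathrm{div}\,W=(d+1)^2b|p|-(d-1)\kappa/|p|$. Inside $r_1$ we have $f\,\mathrm{div}\,W=O(\kappa)$ and $W^2\le\kappa^2+O(\kappa)$. Hence, everywhere,

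$$f\,\mathrm{div}\,W-W^2\ge(d+3-\epsilon d)\,b\kappa p^2-\kappa^2-C_\epsilon\kappa .$$

Insert this in (21) and optimize over $\kappa$. Letting $s\to\infty$ and then $\epsilon\to0$ gives $\liminf T_d(s)/s^2\ge d(d+3)^2b^2/4$.

For the reverse inequality, first replace $f$ by $b|p|^3$ and take $u\propto|p|^{-d-1}e^{-\kappa/2bp^2}$. Gamma integrals give $t=\kappa^2/d$ and $s=2\kappa/[d(d+3)b]$, so $t/s^2=d(d+3)^2b^2/4$. Cutting $u$ off to a large enough annulus changes this ratio arbitrarily little. The ratio is invariant under dilations. Dilating the annulus to infinity makes the true $f/(b|p|^3)$ tend uniformly to one on it. Therefore *the boundary of the allowed region satisfies*

$$\Delta x\sim\frac{(d+3)\sqrt d}{2}\,\sqrt{\frac{\beta_3}{24}}\;\Lambda^3(\Delta p)^2\qquad(\Delta p\to\infty).\tag{29}$$

This exceeds the bound from Robertson's and Jensen's inequalities by the factor $(d+3)/d$, which is four in one dimension.

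We end by showing that the minimal volumes do not depend on the diagonal form of (2). Consider the general rotation-invariant commutator

$$[X_i,P_j]=i\Big[f\,\delta_{ij}+(h-f)\frac{P_iP_j}{P^2}\Big],\tag{30}$$

where $f$ and $h$ are positive smooth functions of $P^2$, equal to one at the origin. Following [7], put $Q=P\exp\int_0^{|P|}(f/h-1)\,dr/r$. Then $[X_i,Q_j]=iF\delta_{ij}$ with $F=f|Q|/|P|$, and $Q$ ranges over a ball of radius $R_0\le\infty$. The function $F$ is nondecreasing exactly when

$$r\,h\,\frac{df}{dr}+f^2-fh\ge0 .\tag{31}$$

For $A_j=0$, equality in (31) is the case of commuting coordinates.

Our rearrangement keeps compact supports inside the ball, because $R(\tau)\le\rho(\{v>\tau\})<R_0$. Moreover $F/|Q|=f/|P|$, so the constant $c$ is unchanged. Hence *(19) and (22) hold for every algebra (30) that satisfies (31)*, with $\ell_k$ computed from $F$.

For commuting coordinates $F=1$ and $c=1/R_0$, and the upper bound in (22) is attained. The string term attains the lower bound, so both constants are optimal in this class. Condition (31) cannot simply be dropped. Snyder's choice $f=1$, $h=1+\beta P^2$ has $c=0$, yet Robertson's inequality gives $\Delta X\ge\sqrt\beta$ in every direction.

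These results follow from the commutator (2) in Euclidean signature. We have not derived that commutator from the **C**-space wave equation, and the rising branch is determined for mean variances only, not for volumes. Within that scope, the one radial operator (7) fixes the best uncertainty relation at every rank of the hierarchy of lengths, areas and volumes.
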